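# QBF is PSPACE-complete at constant treedepth: a dichotomy for deletion backdoors

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that evaluating quantified Boolean formulas is PSPACE-complete even when deleting 54 variables from the primal graph leaves only paths with at most three vertices. This settles the complexity of the problem for treedepth, vertex integrity and feedback vertex number, left open by Fichte, Ganian, Hecher, Slivovsky and Ordyniak (LICS 2023). The component size is optimal: the problem is fixed-parameter tractable in the number of deletions needed to leave components with at most two vertices. Together these results classify deletion backdoors to every subgraph-closed graph class.

## 1. Introduction

QSAT asks whether a prenex quantified Boolean formula with a CNF matrix is true. It is PSPACE-complete [9]. We place no bound on the number of quantifier alternations.

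The *primal graph* $G$ joins two variables when they share a clause. A *$c$-deletion set* is a set $X$ of variables such that every component of $G-X$ has at most $c$ vertices. The least possible value of $|X|+c$ is the *vertex integrity*, which is an upper bound on treedepth. The *feedback vertex number* is the least $|X|$ for which $G-X$ is a forest.

### Previous results

QSAT is fixed-parameter tractable (FPT) in treewidth plus the number of alternations [2]. Improving on Pan and Vardi [8], Atserias and Oliva [1] proved that with unbounded alternation it is PSPACE-complete at constant pathwidth. Lampis and Mitsou [7] proved that it is FPT in the vertex cover number alone.

Fichte, Ganian, Hecher, Slivovsky and Ordyniak [4] studied the gap between these results. They proved tractability for the feedback edge number and for three restricted kinds of $c$-deletion sets. They also gave ETH-based lower bounds for formulas whose treedepth or feedback vertex number is small after one clause is removed. They call the complexity for primal treedepth and primal feedback vertex number "the main open questions left in our understanding of the problem's complexity landscape".

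Recently, Eriksson et al. [3] proved PSPACE-hardness for constant-size backdoors to 2-CNF, Horn and affine formulas. These classes restrict the shape of the constraints rather than the graph. Ganian and Gründel [6] obtained tractability for a width measure that also restricts the prefix.

### New results

**Theorem 1.** QSAT is PSPACE-complete on formulas in which deleting at most 54 variables from the primal graph leaves a disjoint union of paths with at most three vertices each.

These formulas have, simultaneously, treedepth at most 56, vertex integrity at most 57 and feedback vertex number at most 54. So none of these parameters yields an XP algorithm unless P = PSPACE, or an fpt-reduction to SAT unless NP = PSPACE.

**Theorem 2.** QSAT is FPT in the size of a smallest 2-deletion set.

**Corollary 3 (dichotomy).** Let $\mathcal G$ be a nonempty graph class closed under subgraphs. If $\mathcal G$ contains every disjoint union of three-vertex paths, then QSAT is PSPACE-complete at vertex-deletion distance at most 54 from $\mathcal G$. Otherwise QSAT is FPT in the vertex-deletion distance from $\mathcal G$.

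We also determine how many deleted variables are needed for hardness when the components may have any constant size.

**Theorem 4.**

- (a) QSAT is PSPACE-complete on formulas with feedback vertex number at most 2 (hence treewidth at most 3) and pathwidth at most 4.
- (b) For some constant $c_0$, QSAT is PSPACE-complete on formulas with a $c_0$-deletion set of size 2.
- (c) A formula $\Phi$ with a $c$-deletion set of size 1 can be evaluated in time $2^{O(c)}|\Phi|^{O(1)}$.

### Method

We use a backdoor expansion similar to that of Fichte and Szeider [5]. They remove the quantifier over counter-models of a logic program by writing one simple test for each of the $2^k$ assignments to a backdoor. All the tests share the variables of a candidate model that is not yet known.

Applied to a deletion set, the expansion of Section 2 turns a QBF into small independent games, coupled only through which of the $2^k$ tests survive. Our algorithms analyse these games. Theorem 4(a) runs the expansion backwards, using a version of the "squishing" procedure of [3] that preserves acyclicity.

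That reduction creates paths of unbounded length, so it does not bound treedepth. Theorem 1 needs two new devices: pointers stored in the order of the quantifiers, and a game in which any error can be exposed by following only two pointers.

Membership in PSPACE is immediate throughout. We call the existential player Eve and the universal player Adam.

## 2. Expansion and folding

For a CNF $\varphi$ and a set $X$ of variables, *expansion* is the equivalence
$$\varphi\equiv\bigvee_{\alpha\in\{0,1\}^X}\big(\varphi[\alpha]\wedge U_\alpha\big),$$
where $U_\alpha$ consists of the unit clauses asserting $X=\alpha$. Every clause on the right either lies within a component of $G-X$ or is a unit clause on $X$.

Conversely, *folding* is the equivalence
$$\bigvee_{i\in\{0,1\}^k}F_i\equiv\exists z_1\dots z_k\ \bigwedge_i\bigwedge_{C\in F_i}\big((z\ne i)\vee C\big)$$
for CNFs $F_i$. Here $z\neq i$ is a single clause. Both equivalences hold for every assignment to the free variables, so they can be used under any prefix. In this form for QBF they appear in [3].

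## 3. Proof of Theorem 4(a)

### Splitting

Let 2-CNFs $F_{ij}$ be indexed by the edges $ij$ of a simple graph $\Gamma$. We build a 2-CNF $H_i$ for each vertex $i$.

Write each clause of $F_{ij}$ as $C'\vee C''$, with at most one literal in each part. Take a new variable $b$ for this clause occurrence. Put $C'\vee b$ into $H_i$ and $\neg b\vee C''$ into $H_j$. Then
$$\bigvee_{ij}F_{ij}\equiv\exists\vec b\ \bigvee_{ij}(H_i\wedge H_j).$$
Indeed, $H_i\wedge H_j$ implies $F_{ij}$ by resolution. Conversely, if $F_{ij}$ holds, its new variables can be set to satisfy both halves of each of its clauses. Every other new variable occurs at most once in $H_i\wedge H_j$ and can be set to satisfy its clause there.

For $\Gamma=K_{s,s}$ with sides $I,J$, the right side is equivalent to
$$\exists\vec b\ \forall u\ \Big(\bigvee_{i\in I}(H_i\wedge u)\vee\bigvee_{j\in J}(H_j\wedge\neg u)\Big).\tag{1}$$
For $\Gamma=K_4$ on the vertex set $\{0,1\}^2$, it asks that at least two of the $H_i$ hold, so it is equivalent to
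$$\exists\vec b\ \forall u_1u_2\ \bigvee_{i\in\{0,1\}^2}\big(H_i\wedge(u\ne i)\big).\tag{2}$$
Thus (1) turns $s^2$ disjuncts into $2s$, and (2) turns six into four. When necessary we pad with disjuncts consisting of the empty clause.

### The reduction

Evaluating QBFs with a DNF matrix is PSPACE-complete, by complementation. Regard each term as a conjunction of unit clauses. While there are $m\ge7$ disjuncts, apply (1) with $s=\lceil\sqrt m\rceil$. Then apply (2), and fold the four disjuncts using two variables $z_1,z_2$.

Since $2\lceil\sqrt m\rceil\le6m/7$ for $m\geq7$, there are logarithmically many steps. Each doubles the number of clauses and adds $O(m)$ more. So the reduction takes polynomial time.

Before folding, consider the multigraph with one edge for each occurrence of a binary clause. Initially it has no edges. Splitting a binary clause subdivides an edge, splitting a unit clause attaches a leaf, and splitting an empty clause adds an isolated vertex. The variable $u$ of (1) enters as an isolated vertex.

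Splitting preserves the number of occurrences of every old variable, so each variable $b$ always has degree at most two. Hence every component is a tree with at most one vertex of degree greater than two, that is, a subdivided star. The only exception is the component $\{u_1,u_2\}$ created in (2), which is a single edge in the primal graph.

Deleting $z_1,z_2$ therefore leaves a forest of subdivided stars. For each star, walk along its legs one after another, keeping the centre and $z_1,z_2$ in every bag. This gives a path decomposition with bags of size at most five. ∎

## 4. Proof of Theorem 1

By Section 3, we may start from a formula
$$\Psi=\mathcal Q.\ C_1\wedge\dots\wedge C_n$$
given with variable sets $B_1,\dots,B_n$ of size at most five. Each $C_m$ is a CNF on $B_m$, and the sets containing any given variable are consecutive.

We construct a formula $\mathcal Q\,\mathcal Q_1\mathcal Q_2.\varphi$ with the following property.

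> (∗) For every assignment to the variables of $\Psi$, the formula $\mathcal Q_1\mathcal Q_2.\varphi$ is true if and only if all $C_m$ are true.

The prefix $\mathcal Q_1$ is a *token game*. Informally, in round $m$ Eve claims that $C_m$ holds and that she has correctly passed on the claim Adam selected in the previous round. Claims are represented by tokens. The prefix $\mathcal Q_2$ and the matrix form an *audit* of the claim selected in the last round.

In the analysis, fix an assignment to the variables of $\Psi$.

### 4.1 The token game

There are eight *lanes* $1,\dots,8$. A *slot* is a pair $(j,m)$ with $1\le m\le j\le n$; its *round* is $j$ and its *label* is $m$. Number the slots $1,2,\dots$ in lexicographic order, and identify each slot with its number. By convention $(0,0)=(0,1)=0$. Put
$$\pi_m=(m-1,m-1),\qquad\text{so that}\qquad 0=\pi_1<\pi_2<\dots<\pi_n.$$

A *cell* $(t,\lambda)$ consists of a slot and a lane. It has four existential variables $e_{t,\lambda,\sigma}$, for $\sigma=1,\dots,4$. The cell *has a token* if all four are 1, and is *blank* if all four are 0. The label of a token is the label of its slot.

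The prefix $\mathcal Q_1$ consists of rounds $j=1,\dots,n$, each played as follows.

1. Eve chooses a lane $d_j$.
2. For $m=1,\dots,j-1$ in turn, Eve sets the cells of slot $(j,m)$, and then Adam chooses a bit $x_{(j,m)}$.
3. Eve sets the cells of slot $(j,j)$ and chooses lanes $f_j$ and $o_j$.
4. Adam chooses a bit $y_j$.

Lanes are encoded by three bits, so $d_j,f_j,o_j,y_j$ make up ten *control bits*. We use the abbreviations
$$s_j=\begin{cases}f_j&\text{if }y_j=0,\\o_j&\text{if }y_j=1,\end{cases}\qquad k_j=[o_j\ne d_j],$$
where $[\cdot]$ denotes a truth value. Informally, Eve copies the previously selected token into lane $d_j$. She then offers a fresh claim in lane $f_j$ and an old claim in lane $o_j$, and Adam selects lane $s_j$.

For $m\ge2$ define the *signature* $\operatorname{sig}(m)=(\lambda_1,\lambda_2,\lambda_3)$ by
$$\lambda_1=s_{m-1},\qquad \lambda_2=\begin{cases}f_{m-1}&\text{if }y_{m-1}=1,\\\bot&\text{otherwise,}\end{cases}\qquad \lambda_3=\begin{cases}d_m&\text{if }k_m=1,\\\bot&\text{otherwise.}\end{cases}$$
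Put $\operatorname{sig}(1)=(\bot,\bot,\bot)$. The symbol $\bot$ is not a lane.

A label $m$ with signature $(\lambda_1,\lambda_2,\lambda_3)$ is **bad** if at least one of the following holds.

- **(B1)** $C_m$ is false.
- **(B2)** $\lambda_2\ne\bot$ and the cell $(\pi_m,\lambda_2)$ has no token.
- **(B3)** $m\ge2$, some cell $((m-1,i),\lambda_1)$ has a token, and for this $i$ either $x_{(m,i)}\ne k_m$, or $k_m=1$ and the cell $((m,i),d_m)$ has no token.

Whether $m$ is bad is determined before $y_m$ is played.

**Lemma 5.** If some $C_m$ is false, Adam can ensure $(A_n)$, where $(A_j)$ is the following statement.

> Either $y_j=1$ and the cell $((j,j),f_j)$ has no token, or lane $s_j$ has a token in round $j$ whose label is bad.

*Proof.* Adam plays $x_{(j,m)}=0$ exactly when $((j,m),d_j)$ has a token. He plays $y_j=0$ exactly when $j$ is bad and $((j,j),f_j)$ has a token.

If $j$ is bad, this choice of $y_j$ gives $(A_j)$. Some label is bad by (B1). It therefore suffices to derive $(A_j)$ from $(A_{j-1})$ when $j$ is not bad.

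Since (B2) fails for $j$, the second alternative of $(A_{j-1})$ holds. So some cell $((j-1,i),s_{j-1})$ has a token with $i$ bad. Since (B3) fails for $j$, we have $x_{(j,i)}=k_j$.

If $k_j=1$, the failure of (B3) also gives a token in $((j,i),d_j)$. Adam then played $x_{(j,i)}=0$, a contradiction. Hence $k_j=x_{(j,i)}=0$. This means that $o_j=d_j$ and that $((j,i),d_j)$ has a token. As $j$ is not bad, $y_j=1$. So $s_j=d_j$, and $(A_j)$ holds. ∎

A lane is *full from slot $t$* if it has a token in every slot $t'\geq t$. It is *clean from round $j$* if it is blank from slot $(j,1)$ onwards, except for at most one token, which must lie in round $j$.

A label $m$ with signature $(\lambda_1,\lambda_2,\lambda_3)$ is **good** if all of the following hold.

- **(G1)** $C_m$ is true.
- **(G2)** If $\lambda_2\ne\bot$, then $\lambda_2$ is full from $\pi_m$.
- **(G3)** If $m\ge2$, then $\lambda_1$ is clean from round $m-1$. If moreover $\lambda_1$ has a token in slot $(m-1,i)$, then $x_{(m,i)}=k_m$, and in case $k_m=1$ the lane $d_m$ is full from $(m,i)$.

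**Lemma 6.** If all $C_m$ are true, Eve can ensure $(E_n)$, where $(E_j)$ is the following statement about the slots of rounds $1,\dots,j$.

> The cell $((j,j),f_j)$ has a token, $f_j\ne o_j$, and $s_j$ is clean from round $j$. If $s_j$ has a token in round $j$, with label $\mu$, then $\mu$ is good, and the lanes in $\operatorname{sig}(\mu)$ differ from each other and from $s_j$ and $f_j$.

*Proof.* We describe round $j$. For $j>1$ assume $(E_{j-1})$, and let $\mu$ be the label it mentions, if there is one. Eve *reserves* the following lanes for the whole round.

- She keeps $s_{j-1}$ blank.
- If $y_{j-1}=1$, she fills $f_{j-1}$ with tokens.
- If $\mu$ exists, she keeps the first lane of $\operatorname{sig}(\mu)$ blank and fills the other two with tokens, ignoring entries $\bot$.

By $(E_{j-1})$ these lanes are distinct, so the instructions are consistent. For $j=1$, nothing is reserved and $\mu$ does not exist.

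At most five lanes are reserved. Eve chooses three distinct unreserved lanes $d_j,f_j,h_j$. She puts a token in $((j,j),f_j)$ and, if $\mu$ exists, in $((j,\mu),d_j)$.

If Adam answers the latter token with $x_{(j,\mu)}=1$, she fills lane $d_j$ with tokens for the rest of the round and sets $o_j=h_j$. In all other cases she sets $o_j=d_j$. All remaining cells of the round are blank.

The treatment of $s_{j-1}$, $f_{j-1}$ and $d_j$ makes $j$ good. The treatment of $\operatorname{sig}(\mu)$ keeps $\mu$ good. Also $f_j\ne o_j$.

If $y_j=0$, the selected lane is $f_j$, and its only token in this round has label $j$. The lanes of $\operatorname{sig}(j)$ are distinct, and each is reserved or equals $d_j$. So none of them is $f_j$.

If $y_j=1$, the selected lane is either blank in this round, or it is $d_j$ with a single token, labelled $\mu$. The lanes of $\operatorname{sig}(\mu)$ are distinct and reserved, so none of them is $d_j$ or $f_j$.

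In both cases $(E_j)$ holds. ∎

### 4.2 The audit

A constant number of bits cannot name a slot, but a position in the prefix can. Suppose a shared bit is forced to equal a universal variable $a$. Then Eve knows that bit at all her moves after $a$, whereas Adam can make it equal any one of her moves before $a$. The audit uses such positions as pointers.

**Windows.** Let $W_m$ consist of $B_m$ and the control bits of rounds $m-1$ and $m$ (only round 1 if $m=1$). Then $|W_m|\le25$, and the values on $W_m$ determine $C_m$ and $\operatorname{sig}(m)$. The windows containing a given variable are consecutive. Greedy colouring of intervals gives a map $\chi:\bigcup_mW_m\to\{1,\dots,25\}$ that is injective on each window.

**The hub.** The deletion set, called the *hub*, consists of the following 54 bits:

- 25 new bits $w_1,\dots,w_{25}$;
- 12 new bits encoding $L_1,L_2,L_3\in\{1,\dots,8,\bot\}$, where unused codes mean $\bot$;
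- 10 new bits $p_1,\dots,p_4,q_1,\dots,q_4,r_1,r_2$, called *clocks*;
- the 7 bits of $f_n,o_n,y_n$, which determine $s_n$.

**The prefix.** The prefix $\mathcal Q_2$ begins with $\exists w\,\exists L$ and ends with $\exists q\,\exists r$. Every other new variable has an integer *time*. These variables are quantified in between, in increasing order of time, with existential variables first in case of ties.

The variables $p_\sigma$ are universal and have time $-(n,1)$. For every variable $e_{t,\lambda,\sigma}$ we add an existential variable $g_{t,\lambda,\sigma}$ of time $-t$. We also add a universal variable $a_{t,\lambda,\sigma}$, whose time is given by this table.

| slot $t$ | $\sigma=1$ | $\sigma=2$ | $\sigma=3$ | $\sigma=4$ |
|---|---|---|---|---|
| $(n,m)$ | $-(m-1,1)$ | $-(m-1,1)$ | $-\pi_m$ | $+\pi_m$ |
| $(j,i)$ with $j<n$ | $-(j+1,i)$ | $+(j+1,i)$ | $0$ | $0$ |

**Gates.** For conditions $A,B$, a variable $g$ and a clock $c$, define
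$$\operatorname{Gate}(A,g,c,B)=(g\vee c\vee A)\wedge(\neg g\vee\neg c\vee B).$$
A gate holds if $g\ne c$, or if $g=0$ and $A$ holds, or if $g=1$ and $B$ holds. If $g=c$ and $A$ is false, the gate implies $B$.

For all $t,\lambda,\sigma$, writing $e,g,a$ for the variables with these indices, the matrix contains the following constraints.

- **(T0)** $(y_n=1\wedge f_n=\lambda)\to e$, only for $t=(n,n)$.
- **(T1)** $s_n=\lambda\ \to\ \operatorname{Gate}(\neg e,\ g,\ p_\sigma,\ a=q_\sigma)$.
- **(T2)** $L_1=\lambda\ \to\ \operatorname{Gate}(\neg e,\ g,\ q_\sigma,\ a=r_\sigma)$, only for $\sigma\le2$.
- **(T3)** $L_2=\lambda\ \to\ \operatorname{Gate}(e,\ g,\ q_3,\ \text{false})$.
- **(T4)** $L_3=\lambda\ \to\ \operatorname{Gate}(e,\ g,\ r_1,\ \text{false})$.

**Probes.** A constraint $\operatorname{Probe}(A,[\alpha,\beta],c,c')$ has two existential variables of its own: $g$, of time $-\beta$, and $g'$, of time $\alpha$. The constraint is
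$$\operatorname{Gate}(A,\ g,\ c,\ g'\ne c').$$
It fails if $A$ is false, $c=g$ and $c'=g'$.

Let $D_m(w,L)$ be the condition "$C_m$ holds and $(L_1,L_2,L_3)=\operatorname{sig}(m)$", with each $v\in W_m$ replaced by $w_{\chi(v)}$. The remaining constraints are these.

- **(T5)** $\operatorname{Probe}(v=w_{\chi(v)},\ [\pi_i,\pi_j],\ q_3,q_4)$ for every window variable $v$, where $W_i,\dots,W_j$ are the windows containing $v$.
- **(T6)** $\operatorname{Probe}(D_m,\ [\pi_m,\pi_m],\ q_3,q_4)$ for every $m$.
- **(T7)** $\operatorname{Probe}(x_t=[L_3\ne\bot],\ [t,t],\ r_1,r_2)$ for every variable $x_t$.

**The primal graph.** Distribute each guard over the two conjuncts of its gate. Every resulting condition involves at most two variables outside the hub. Convert each condition to a constant-size CNF on its own variables. This gives the matrix $\varphi$, which has $O(n^2)$ clauses and is computable in polynomial time.

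Outside the hub, (T0)–(T4) create only the paths $e-g-a$. A probe creates only a path $v-g-g'$, a path $x_t-g-g'$ or an edge $g-g'$. Each window variable outside the hub, and each $x_t$, occurs in exactly one probe and nowhere else. So these paths are pairwise disjoint, as Theorem 1 requires.

### 4.3 Soundness

**Lemma 7.** If $(A_n)$ holds, Adam wins $\mathcal Q_2.\varphi$.

*Proof.* The first alternative of $(A_n)$ violates (T0). So suppose that the cell $z=((n,m),s_n)$ has a token and $m$ is bad.

Adam *copies* an existential variable into a universal one by giving the latter the value of the former. He can do so whenever the time of the existential variable is at most that of the universal one. After seeing $w$ and $L$, he fixes the copying instructions below. No universal variable receives two instructions, and those receiving none are set to 0.

He copies $g_{z,\sigma}$ into $p_\sigma$ for every $\sigma$. This is possible since $-(n,m)\le-(n,1)$. As $z$ has a token, (T1) forces
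$$q_\sigma=a_{z,\sigma}\qquad(\sigma=1,\dots,4).$$

*Case 1: some $v\in W_m$ differs from $w_{\chi(v)}$, or $D_m$ is false.* Then some probe in (T5) or (T6) has a false condition $A$ and an interval $[\alpha,\beta]$ containing $\pi_m$. Adam copies its $g$ into $a_{z,3}$ and its $g'$ into $a_{z,4}$. This is possible since $-\beta\le-\pi_m$ and $\alpha\le\pi_m$. The probe fails.

If Case 1 does not apply, then $C_m$ is true and $L=\operatorname{sig}(m)$. So (B2) or (B3) holds, and Adam uses one of the following two cases.

*Case 2: (B2) holds.* Then $e_{\pi_m,L_2,\sigma}=0$ for some $\sigma$. Adam copies $g_{\pi_m,L_2,\sigma}$ into $a_{z,3}$; both have time $-\pi_m$. Then (T3) fails.

*Case 3: (B3) holds.* Let $z'=((m-1,i),L_1)$ be the cell in (B3), and put $t=(m,i)$. For $\sigma=1,2$, Adam copies $g_{z',\sigma}$ into $a_{z,\sigma}$. This is possible since $-(m-1,i)\le-(m-1,1)$. As $z'$ has a token, (T2) forces
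$$r_1=a_{z',1},\qquad r_2=a_{z',2}.$$
Since $m-1<n$, these two universal variables have times $-t$ and $+t$. Note also that $k_m=[L_3\ne\bot]$.

If $x_t\ne k_m$, Adam copies the variables $g$ and $g'$ of the probe for $x_t$ into $a_{z',1}$ and $a_{z',2}$. Then (T7) fails.

Otherwise $k_m=1$ and $L_3=d_m$, and $e_{t,L_3,\sigma}=0$ for some $\sigma$. Adam copies $g_{t,L_3,\sigma}$ into $a_{z',1}$. Then (T4) fails. ∎

### 4.4 Completeness

**Lemma 8.** If $(E_n)$ holds, Eve wins $\mathcal Q_2.\varphi$.

*Proof.* Constraint (T0) holds by $(E_n)$. Eve first chooses $w$ and $L$, and decides how she will eventually set $q$ and $r$.

- If lane $s_n$ has no token in round $n$, she takes $L=(\bot,\bot,\bot)$ and sets all bits of $w,q,r$ to 0.
- Otherwise let $z=((n,m),s_n)$ be the cell of that token, so that $m$ is good. She sets $w_{\chi(v)}=v$ for $v\in W_m$ and $L=\operatorname{sig}(m)$. She will set $q_\sigma=a_{z,\sigma}$. If $m\ge2$ and some cell $z'=((m-1,i),L_1)$ has a token, then $z'$ is unique by (G3), and she will set $r_\sigma=a_{z',\sigma}$. If there is no such $z'$, she will set $r_1=r_2=0$.

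Each clock is now a constant or equal to a specified universal variable. Call it *known* at a move if it is constant or that variable has already been played.

By $(E_n)$, the lanes among $s_n,L_1,L_2,L_3$ are distinct. Hence each variable $g$ belongs to at most one gate whose guard is true, counting probes as having a true guard. If it belongs to none, Eve sets it to 0.

Otherwise the condition $A$ of its gate is already determined, and she plays as follows.

- If the clock $c$ is known, she plays $g=\neg c$.
- If $c$ is unknown and $A$ is true, she plays $g=0$.
- If $c$ is unknown and $A$ is false, she plays $g=1$. Call such a gate *critical*.

In a probe she plays $g'=\neg c'$ if $c'$ is known, and $g'=0$ otherwise.

All non-critical gates hold. It remains to show that $B$ holds in every critical gate.

**(T1).** The clock is unknown only if $t\ge(n,1)$. A critical gate has $e=1$. As $s_n$ is clean from round $n$, its cell is $z$. So $B$ holds by the choice of $q$.

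If $z$ does not exist, all clocks $q,r$ are constant and we are done. Assume now that it exists.

**(T2).** The clock is unknown only if $t\ge(m-1,1)$. A critical gate has $e=1$, so by (G3) its cell is $z'$. So $B$ holds by the choice of $r$.

**(T3).** The clock is unknown only if $t\ge\pi_m$. Then $e=1$ by (G2), so the gate is not critical.

**(T4).** A true guard implies $k_m=1$ and $\lambda=d_m$. The clock is unknown only if $z'$ exists and $t\ge(m,i)$. Then $e=1$ by (G3), so the gate is not critical.

**(T5)–(T7).** For (T5) and (T6), put $\theta=\pi_m$. For (T7) we may assume that $z'$ exists, since otherwise its clocks are constant, and we put $\theta=(m,i)$. In each case the clocks $c,c'$ equal universal variables of times $-\theta,+\theta$.

If $\theta\in[\alpha,\beta]$, the condition $A$ of the probe is true. For (T5) this follows from the choice of $w$. For (T6) it follows from (G1) and the choice of $w,L$. For (T7) it follows from (G3).

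In a critical probe, $c$ is unknown at $g$, so $\beta\ge\theta$. As $A$ is false, we must have $\alpha>\theta$. Then $c'$ is known at $g'$. So $g'\ne c'$, which is $B$. ∎

Lemmas 5–8 establish (∗). The constructed formula is therefore true exactly when $\Psi$ is. This proves Theorem 1. ∎

## 5. Components with at most two variables

### Proof of Theorem 2

Greedily take a maximal family of vertex-disjoint three-vertex paths in the primal graph, not necessarily induced. Their vertices form a 2-deletion set $X$ at most three times as large as a smallest one.

Expand $X$ and discard disjuncts containing the empty clause. This gives disjuncts $F_1,\dots,F_K$ with $K\le2^{|X|}$. After adding dummy existential variables at the end of the prefix, the variables are partitioned into *pairs*, and each clause lies within one pair. Order each pair according to the prefix.

The *type* of a pair records its two quantifiers and, for each value in $\{0,1\}^2$, the set of indices $j$ for which this value satisfies all clauses of $F_j$ on the pair. There are at most $T=4\cdot2^{4K}$ types.

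Eve wins a play exactly when the index sets produced by all the pairs have a common element. This has the following consequence.

> If every combination of type and value occurring in a play also occurs in some one winning play, possibly on fewer pairs, then the first play is also winning.

We delete pairs, together with their clauses, in four successive steps. Deletion cannot make a true formula false. For the converse, Eve runs a winning strategy for the smaller formula in a *simulated* play. She ensures that every combination of type and value in the real play occurs in the simulated one. Except where stated, she copies moves unchanged between the two plays.

**Step 1: types $\forall\forall$.** If a type has more than four pairs, keep four. In the simulation Eve gives them the four possible values.

**Step 2: types $\exists\forall$.** If a type has more than three pairs, keep the three whose existential variables come first.

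Suppose Adam plays $c$ on a kept pair whose first value is $b$. Eve enters $c$ in the simulation, unless $(b,c)$ has already occurred there for this type; in that case she enters $1-c$. So every real value of a kept pair occurs in the simulation.

Two of the kept pairs have the same first value $b$, so both $(b,0)$ and $(b,1)$ eventually occur in the simulation. Eve knows this $b$ before any deleted pair of the type begins. She plays $b$ on all of them.

**Step 3: types $\forall\exists$.** The *deadline* of such a pair is the position of its existential variable in the prefix. For each type, list its pairs by increasing deadline.

*Mark* the positions of the universal variables in $\forall\forall$ and $\exists\forall$ pairs; there are at most $8T$ of them. Also mark $\infty$. Apply the following rule as long as possible.

> If a list has exactly one pair, or a mark lies between its first two deadlines, remove the first pair from the list, call that pair *fixed*, and mark the position of its universal variable.

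We bound the number of marks. The *parent* of a new mark is a mark that triggered the rule, taken to be $\infty$ for a one-pair list. A child always precedes its parent.

Once a mark $\rho$ has acquired a child through the list of type $\tau$, all deadlines remaining in that list come after $\rho$. From then on, no mark at or before $\rho$ can acquire a child through that list. Thus a mark has at most $T$ children, and no type repeats along a chain of descendants. Hence there are at most $(8T+1)(T+1)^T$ marks.

When the rule stops, every nonempty list has at least two pairs, and no mark lies between its first two deadlines. Keep the fixed pairs and the first two pairs of each list. Delete the other pairs in the lists.

In the simulation, Eve gives the universal variables of the first two pairs of each list the values 0 and 1, whatever Adam really plays there. The simulation now depends on Adam only at marked positions.

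At the first deadline of a list, she can therefore run the simulation ahead to the second deadline. She learns the two simulated values $(0,b_0)$ and $(1,b_1)$. On every pair of the list, kept or deleted, she answers Adam's real move $c$ with $b_c$.

**Step 4: types $\exists\exists$.** The number $U$ of universal variables is now bounded by a computable function of $T$. They divide the existential variables into at most $U+1$ blocks. Keep one $\exists\exists$ pair for each combination of type and two blocks that occurs. Eve chooses all values in a block at once, so every deleted pair can copy its representative.

The number of remaining variables is bounded by a computable function of $|X|$. All steps take FPT time, and we finish by exhaustive search. ∎

### Proof of Corollary 3

In the first case, $\mathcal G$ contains every disjoint union of paths with at most three vertices, and Theorem 1 applies.

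In the second case there is a constant $h$ such that no graph in $\mathcal G$ contains $h$ disjoint three-vertex paths. Removing a maximal family of such paths shows that every graph in $\mathcal G$ has a 2-deletion set of size less than $3h$. So a graph at deletion distance $k$ from $\mathcal G$ has a 2-deletion set of size less than $k+3h$, and Theorem 2 applies. ∎

## 6. Deleting two variables, or one

### Proof of Theorem 4(b)

Expand the hub of a formula from Theorem 1, and remove repeated clauses within each disjunct. The result is a disjunction of a constant number of 2-CNFs. The components of their joint graph have bounded size, and each variable has a bounded number of occurrences.

Applying (1) or (2) preserves both properties, with larger constants. A constant number of applications leaves four disjuncts. Folding them gives the required formula, with deletion set $\{z_1,z_2\}$. ∎

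### Proof of Theorem 4(c)

Find the deleted variable $z$ by trying all variables, and expand it to obtain $F_0\vee F_1$. Regard $\{z\}$ as one more component, and assign any empty clauses to it.

In a position of the game, call a component *$j$-safe* if Eve wins the remaining game on that component with the clauses of $F_j$ as matrix. There are three kinds of position.

1. For some $j$, all components are $j$-safe. Eve wins by playing separately in each component.
2. One component is not 0-safe and a different component is not 1-safe. Adam wins by playing separately in these two.
3. One component $Z$ is neither 0-safe nor 1-safe, and all other components are both.

These cases are exhaustive. We may assume that the initial position is of the third kind.

Each move affects only one component. The position therefore stays of the third kind until one of two events occurs:

- $Z$ becomes $j$-safe for some $j$, and then Eve wins;
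- another component ceases to be both 0-safe and 1-safe, and then Adam wins.

If neither event occurs, Adam wins, because $Z$ falsifies both disjuncts.

Let $t_Z$ be the earliest prefix position by which Eve can force the first event in the game on $Z$ alone. For $Y\ne Z$, let $t_Y$ be the earliest position by which Adam can force the second event in the game on $Y$ alone. Use $\infty$ when the event cannot be forced. Each value is computable by minimax in time $2^{O(c)}|\Phi|^{O(1)}$. The finite values are distinct, since each is the position of a variable of its own component.

By determinacy of the local games, the opponent can prevent each event before its stated position. Strategies on different components combine freely. Hence Eve wins exactly when $t_Z$ is finite and smaller than every $t_Y$. ∎

## 7. Remaining questions

The component size in Theorem 1 and the number of deleted variables in Theorem 4(b) are optimal unless P = PSPACE. We have not optimized the constant 54. We do not determine the least treedepth at which hardness begins, or the complexity at feedback vertex number one.

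## References

1. A. Atserias and S. Oliva. Bounded-width QBF is PSPACE-complete. *J. Comput. Syst. Sci.* 80(7):1415–1429, 2014.
2. H. Chen. Quantified constraint satisfaction and bounded treewidth. *ECAI 2004*.
3. L. Eriksson, V. Lagerkvist, S. Ordyniak, G. Osipov, F. Panolan and M. Rychlicki. Backdoors for quantified Boolean formulas. arXiv:2604.15927, 2026.
4. J. K. Fichte, R. Ganian, M. Hecher, F. Slivovsky and S. Ordyniak. Structure-aware lower bounds and broadening the horizon of tractability for QBF. *LICS 2023*; arXiv:2304.13896.
5. J. K. Fichte and S. Szeider. Backdoors to normality for disjunctive logic programs. *AAAI 2013*.
6. R. Ganian and M. Gründel. Bilateral treewidth for QBF: where strategies and resolution meet. arXiv:2605.06262, 2026.
7. M. Lampis and V. Mitsou. Treewidth with a quantifier alternation revisited. *IPEC 2017*.
8. G. Pan and M. Y. Vardi. Fixed-parameter hierarchies inside PSPACE. *LICS 2006*.
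9. L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. *STOC 1973*.
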